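\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Intersections of Quadrics and Twisted Sheaves on Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\Cl}{{C\ell}}
\newcommand{\dd}{\mathrm d}
\newcommand{\sHom}{\mathcal H\mathit{om}}
\newcommand{\sEnd}{\mathcal E\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
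\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\maketitle

\begin{abstract}
Addington showed that for a general complete intersection $X$ of four quadrics in $\PP^{2n-1}$, the Kuznetsov component $\DD \subset D(X)$ is the derived category of twisted sheaves on a complex 3-fold. We find all smooth Fano complete intersections of quadrics, of any dimension and codimension, for which $\DD$ is the derived category of twisted sheaves on a smooth algebraic stack. They are the intersections of at most three quadrics, of diagonal quadrics, and of four even-dimensional quadrics whose discriminant has normal crossings at every point of corank 3. For four or more quadrics we also find all the orbifolds and Brauer classes that occur.
\end{abstract}

\section{Introduction}

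The following notation is fixed throughout:
\begin{itemize}
\item $V$, a complex vector space of dimension $N$, even or odd,
\item $X \subset \PP V$, any smooth complete intersection of $m \ge 2$ quadrics, where $N \ge 2m$,
\item $L \cong \PP^d$, the linear system they span, so $d = m-1$,
\item $\Delta_c \subset L$, the locus of corank at least $c$, and $\Delta = \Delta_1$,
\item $\Theta \subset \Delta$, the closed set where $\Delta$ fails to have normal crossings,
\item $\BB$, the sheaf of even Clifford algebras on $L$, and
\item $\MM$, the double cover of $L$ branched along $\Delta$, when $N = 2n$ is even. It is the spectrum of the center of $\BB$.
\end{itemize}
Kuznetsov \cite[Thm.~5.5]{kuznetsov} proved that
\begin{equation}\label{sod}
D(X) = \langle \OO_X(-N+2m+1), \dotsc, \OO_X, \DD \rangle, \qquad \DD \cong D(L,\BB),
\end{equation}
where $D$ denotes the bounded derived category of coherent sheaves or modules. We ask when $(L,\BB)$ can be traded for a commutative space with a Brauer class.

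For a pencil with $N$ even, Bondal and Orlov \cite{bo_semiorth} identified $\DD$ with $D(\MM)$. Whenever $\Delta_2$ is empty, as it is for a general net, $\BB$ comes from an Azumaya algebra on $\MM$ if $N$ is even, and on the square root stack of $\Delta$ if $N$ is odd \cite[\S\S3.5--3.6]{kuznetsov}. For four general quadrics $\MM$ has nodes, and Addington \cite{addington} proved that $\DD$ is the derived category of twisted sheaves on a non-K\"ahler small resolution. He also showed that for five or more general quadrics $\MM$ has no small resolution. This stops his construction, but leaves open whether another could succeed.

Xie \cite{xie} treated some special nets. The strongest result in this direction is due to Cheng and Olander \cite{cheng_olander}, who work with quadric bundles over a general base. In our setting they show that $\DD$ is the twisted derived category of an algebraic space if $N = 2n$, $\Delta_3$ is empty, and the double cover of $\Delta_2$ given by the two families of $\PP^n$s has a section. Stacks can accommodate higher corank. Diagonal quadrics are related in \cite{cdhps} to Vafa and Witten's orbifold with discrete torsion \cite{vafa_witten}, and Crossley \cite{crossley} describes diagonal families by iterated double covers.

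We will therefore allow stacks, and look for conditions that are necessary as well as sufficient. By a \emph{stack} we mean an Artin stack of finite type over $\CC$ with affine diagonal. An \emph{orbifold} is a smooth separated Deligne--Mumford stack with trivial generic stabilizers, and a \emph{Brauer class} is any element of $H^2(Y,\Gm)$. Functors are only assumed to be exact and $\CC$-linear, and ``locally'' refers to the \'etale topology.

In \S2 we study $\Delta$ and the fibers of $\BB$. In \S3 we construct orbifolds over $L$, using square roots where $\Delta$ has normal crossings and Addington's small resolution elsewhere. In \S4 we show that no other local behavior is possible; the main tool is the support variety of a module over an exterior algebra. The appendices show that an abstract equivalence with $\DD$ always gives an orbifold over $L$. In \S5 we assemble these into the following result.

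\begin{theorem*}
Suppose that $N > 2m$, that is, $X$ is Fano. There is a smooth stack $Y$ with a Brauer class $\alpha$ such that $\DD \cong D(Y,\alpha)$ if and only if one of the following holds:
\begin{enumerate}
\item[\rm(a)] $m \le 3$;
\item[\rm(b)] the quadrics are simultaneously diagonalizable;
\item[\rm(c)] $m = 4$, $N$ is even, and $\Delta$ has normal crossings at each point of $\Delta_3$.
\end{enumerate}
In these cases $Y$ can be taken to be a proper orbifold of dimension $m-1$. If $m \ge 4$, the only such pairs $(Y,\alpha)$ with $Y$ an orbifold are those constructed in \S3.

If $N$ is even and none of {\rm(a)--(c)} holds, there is not even a fully faithful functor $D(Y,\alpha) \to \DD$ with $Y$ a non-empty smooth proper Deligne--Mumford stack.
\end{theorem*}

A general web has $\Delta_3 = \varnothing$, so (c) contains Addington's decomposition, and for $n \ge 5$ his 3-folds are the only orbifolds that work. His theorem has no analogue for five or more general quadrics, or for four general quadrics of odd dimension. It also fails for some smooth intersections of four quadrics of even dimension. For example, take one quadric of corank 3 and three general ones; the tangent cone to $\Delta$ at the first is a cone on a smooth cubic.

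On the other hand, (c) includes the general block-diagonal web with any given block sizes, whose discriminant is a union of nodal surfaces in general position. With two or more blocks these lie outside the results of \cite{addington,cheng_olander}, because stabilizers cannot be avoided. Indeed, for $m \ge 4$ the orbifolds of \S3 are manifolds exactly when (c) holds and $\Delta_2$ is finite. Compact complex manifolds with Azumaya algebras give no further examples (Appendix B).

The construction also works in the Calabi--Yau case $N = 2m$. There $Y = X$ is a trivial solution, and our argument classifies only the solutions lying over $L$, in the sense of \S\ref{models}. We do not treat singular $X$.

\section{The Discriminant and the Clifford Algebra}

\subsection{Normal Crossings}
Let $p \in L$ be a quadric with kernel $K \subset V$ and corank $c = \dim K < N$. Trivializing $\OO_L(1)$ near $p$, we regard the universal quadric as a quadratic form $q$ on $V \otimes \OO_L$. Locally $q = q' \perp q''$, where $q''$ is constant and non-degenerate, and $q'$ is a form in $c$ variables that vanishes at $p$. Since $X$ is smooth it does not meet $\PP K$, which means that
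\begin{equation}\label{smooth}
\dd_p\, q'(v) \ne 0 \quad \text{for all non-zero } v \in K.
\end{equation}

\begin{lemma}\label{corank_two}
$\Delta_c$ has codimension at least $c$, and $\Delta$ is reduced with singular locus $\Delta_2$. Near a point of corank 2, either $q' \cong \langle x_1, x_2 \rangle$ with $x_1, x_2$ part of a coordinate system, or $\Delta_2$ has codimension 3 and is contained in $\Theta$. Thus $\Theta$ has codimension at least 3 in $L$, and $\Theta \setminus \Delta_3$ is open in $\Delta_2$.
\end{lemma}
\begin{proof}
The Zariski tangent space to $\Delta_c$ at a point of corank $c$ is the kernel of $\dd_p q': T_p L \to \Sym^2 K^*$. By \eqref{smooth} the image has no base points on $\PP K$, so it has dimension at least $c$. This proves the first sentence.

If $c = 2$ then the $\dd_p q'(v)$ span at least two dimensions, so we can write
\[ q' = x_1 v_1^2 + 2h v_1 v_2 + x_2 v_2^2 \]
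with $x_1, x_2$ part of a coordinate system. If $h \notin (x_1,x_2)$ then the singular locus $\{ x_1 = x_2 = h = 0 \}$ of $\Delta$ has codimension 3, so none of its points is a normal crossing. If $h \in (x_1,x_2)$ then $q' = x_1 A_1 + x_2 A_2$, where the binary forms $A_1, A_2$ have no common zero by \eqref{smooth}. Such a pencil is spanned by two squares, so $q'$ is diagonal after a change of basis and coordinates.
\end{proof}

\begin{lemma}\label{diagonal}
Near a point $p \notin \Theta$ we have $q \cong \langle x_1, \dotsc, x_c, 1, \dotsc, 1 \rangle$, with the $x_i$ part of a coordinate system. If $m \ge 4$, then $\Theta$ is empty if and only if the quadrics are simultaneously diagonalizable.
\end{lemma}
\begin{proof}
Define a Cohen--Macaulay sheaf $\FF$ on $\Delta$ by
\begin{equation}\label{coker}
0 \to V \otimes \OO_L(-1) \xrightarrow{q} V^* \otimes \OO_L \to \FF \to 0.
\end{equation}
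Away from $\Theta$ the normalization $\nu: \tilde\Delta \to \Delta$ has smooth source, so $\LL = (\nu^* \FF)^{**}$ is a line bundle. By Lemma \ref{corank_two} the map $\FF \to \nu_* \LL$ is an isomorphism off $\Delta_3$, which has codimension at least 2 in $\Delta$. Both sheaves are Cohen--Macaulay, so it is an isomorphism on $\Delta \setminus \Theta$.

Thus near $p$ we have $\FF \cong \bigoplus \OO/(x_i)$, where the $x_i$ define the branches of $\Delta$. By uniqueness of minimal resolutions there are $c$ branches, and there are bases $e_i$ and $\epsilon_i$ of the module underlying $q'$ and of its dual with $q'(e_i,-) = x_i \epsilon_i$. By symmetry $x_i x_j$ divides $q'(e_i,e_j)$ for $i \ne j$. So the invertible matrix $\epsilon_i(e_j)$ is diagonal at $p$, and $q'(e_i,e_i)$ is $x_i$ times a unit. The Gram--Schmidt process therefore involves no poles and preserves these divisibilities, and it diagonalizes $q'$.

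If the quadrics are diagonal then $\Delta$ is a union of hyperplanes, which cross normally by \eqref{smooth}. Conversely, suppose that $d \ge 3$ and $\Theta = \varnothing$. Fulton and Hansen proved that an unramified map to $\PP^d$ from a complete irreducible variety of dimension greater than $d/2$ is an embedding \cite[Thm.~5.1]{fl}. So the components $H_i$ of $\Delta$ are smooth, say of degrees $n_i$, and $\FF = \bigoplus \LL_i$ with $\LL_i$ a line bundle on $H_i$. Dualizing \eqref{coker} gives $\LL_i^2 \cong \OO_{H_i}(n_i-1)$. By the Lefschetz theorem the Picard group of $H_i$ is torsion-free and $\OO(1)$ is primitive, so $n_i$ is odd and $\LL_i \cong \OO_{H_i}((n_i-1)/2)$. But $H^0(\FF(-1)) = 0$, so $n_i = 1$.

Now uniqueness of minimal graded resolutions gives bases of $V$ and $V^*$ with $q(e_i,-) = x_i \epsilon_i$, where $x_i$ is the equation of $H_i$. For $i \ne j$ the linear form $q(e_i,e_j)$ is divisible by $x_i x_j$, so it is zero.
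\end{proof}

\subsection{Support Varieties}\label{supports}
The full Clifford algebra at $p$ is the graded tensor product of $\Wedge K$ and $\Cl(q'')$. It contains an odd unit, so its $\ZZ/2$-graded modules are the same as modules over the fiber $\BB_p$. By graded Morita equivalence these are
\begin{itemize}
\item ungraded $\Wedge K$-modules if $N-c$ is odd, with one simple object, and
\item $\ZZ/2$-graded $\Wedge K$-modules if $N-c$ is even, with two simple objects. These are the half-spin representations of $V/K$, and correspond to the two families of maximal linear spaces on the quadric.
\end{itemize}
If $c = 0$ then $\BB_p$ is semisimple. If $c > 0$ then it has infinite global dimension and no non-trivial central idempotents.

Suppose that $N-c$ is even, and let $(E,\partial)$ be a bounded complex of finite-dimensional graded $\Wedge K$-modules. With the usual sign rule, $\partial$ anticommutes with each $v \in K$, so $(\partial + v)^2 = 0$. Let $E_v$ be the homology of $\partial + v$, and set
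\[ \Sigma(E) = \{ [v] \in \PP K : E_v \ne 0 \}. \]
This closed set depends only on the class of $E$ in $D(\BB_p)$. For example, $\Sigma(\Wedge(K/v)) = \{[v]\}$. The next lemma is standard (compare \cite{aah}).

\begin{lemma}\label{growth}
$\Ext^*_{\BB_p}(E,E')$ is finite-dimensional if and only if $\Sigma(E)$ and $\Sigma(E')$ are disjoint. Otherwise its Poincar\'e series has a pole of order $1 + \dim (\Sigma(E) \cap \Sigma(E'))$ at $t=1$.
\end{lemma}
\begin{proof}
By the Koszul resolution, Ext in ungraded modules is the homology of
\[ \Hom_\CC(E,E') \otimes \Sym K^* \quad \text{with differential} \quad \partial + \textstyle\sum v_i \otimes v_i^*. \]
This is a finitely generated free differential module over a regular ring, so its homology is supported exactly where its fiber is not acyclic. The fiber at $v$ has homology $\Hom(E_v,E'_v)$, so the support in $\PP K$ is $\Sigma(E) \cap \Sigma(E')$. Ext in graded modules is the even part for the internal grading. Multiplication by a linear form exchanges the even and odd parts, so the two have the same support in $\PP K$.
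\end{proof}

\subsection{The Serre Functor}
By \eqref{sod}, Ext groups between coherent $\BB$-modules are bounded. So every object of $\DD$ is perfect, and the $\BB(k\ell)$, $k \in \ZZ$, generate $\DD$ for any $\ell > 0$. Since $H^0(\BB) = \CC$ and $\Hom(\BB(k),\BB(k+1)) \ne 0$, the category $\DD$ is not a non-trivial direct sum.

Let $\BB_k = \bigoplus_i \Wedge^{k-2i} V \otimes \OO_L(i)$ be the invertible Clifford bimodules of \cite[\S3]{kuznetsov}, so $\BB_k \otimes_\BB \BB_l = \BB_{k+l}$ and $\BB_2 = \BB(1)$. The projection $\tau: \BB_N \to \Wedge^N V \otimes \OO_L$ gives a perfect pairing of $\BB$ with $\BB_N$, and $\tau(ab) = \tau(ba)$ for $a \in \BB$; both facts are clear in an orthogonal basis at each point. Hence $\BB^* \cong \BB_N$ as bimodules, and the Serre functor $\mathsf S$ of $\DD$ satisfies
\begin{equation}\label{serre}
\mathsf S = - \otimes_\BB \BB_{N-2m}[d], \qquad \mathsf S^2 = - \otimes \OO_L(N-2m)[2d].
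\end{equation}

\section{Construction of the Orbifold and Azumaya Algebra}

\subsection{Models}\label{models}
A \emph{model} consists of a connected proper orbifold $Y$ of dimension $d$, a Brauer class $\alpha$, a map $f: Y \to L$, and a complex $\TT \in D(Y,\alpha)$ such that
\begin{itemize}
\item[(M1)] $Rf_* R\sEnd(\TT) \cong \BB$ as $\OO_L$-algebras, and
\item[(M2)] $\Phi := Rf_* R\sHom(\TT,-)$ kills no non-zero quasi-coherent complex.
\end{itemize}
Both conditions are local on $L$. They say that over an affine open set, $\TT$ is a compact generator with derived endomorphism algebra $\BB$. By derived Morita theory $\Phi$ is an equivalence of quasi-coherent derived categories, and on compact objects it gives $D(Y,\alpha) \cong \DD$.

In this section we construct models in cases (a), (b), and (c). Each time we produce an Azumaya algebra $\AA$ on $Y$, and take $\alpha$ to be its class and $\TT$ to be a twisted vector bundle with $\sEnd(\TT) = \AA$.

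\subsection{Three Quadrics and Diagonal Quadrics}\label{roots}
We first work over $L \setminus \Theta$, extending Kuznetsov's construction from corank 1. Let $\pi: R \to L \setminus \Theta$ be the orbifold obtained by taking a square root of each local branch of $\Delta$. In the coordinates of Lemma \ref{diagonal} it is the quotient of $\{ t_i^2 = x_i,\ i \le c \}$ by $G = \{ \pm 1 \}^c$.

Let $e_1, \dotsc, e_N$ be the orthogonal basis given by that lemma. Put $\gamma_i = e_i/t_i$ for $i \le c$ and $\gamma_i = e_i$ for $i > c$. The $\gamma_i$ span a vector bundle $V' \supset V \otimes \OO_R$ on which $q$ is non-degenerate. At a point of corank 1 it is the elementary modification of $V \otimes \OO_R$ along the kernel of $q$. So it is independent of choices in codimension 1, hence everywhere, and is defined globally on $R$.

Let $\AA$ be the even Clifford algebra of $V'$ and $Y \to R$ the spectrum of its center, so $\AA$ is Azumaya on $Y$. If $N$ is odd then $Y = R$. If $N$ is even then $Y$ is an \'etale double cover of $R$. In that case its coarse space is the part of $\MM$ over $L \setminus \Theta$, and its stabilizer at a point of corank $c \ge 1$ is $(\ZZ/2)^{c-1}$.

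The group $G$ acts on $\gamma_i$ and $t_i$ by the same character. So the invariants in $\AA$ are spanned over $\OO_L$ by the even products of the $t_i \gamma_i = e_i$ for $i \le c$ and the $\gamma_i = e_i$ for $i > c$. That is, $\pi_* \AA = \BB$, which is (M1). The characters of the units $\gamma_i \gamma_N \in \AA$, $i \le c$, generate the character group of $G$. So an equivariant $\AA$-module without invariants is zero, which is (M2).

In cases (a) and (b), $\Theta$ is empty by Lemmas \ref{corank_two} and \ref{diagonal}, and we have our model.

\subsection{Four Quadrics}\label{four}
In case (c), $\Theta$ is a finite set of points of corank 2, isolated in $\Delta_2$. We fill them in with Addington's local resolution \cite[\S3.5]{addington}. The tilting property below is also found in \cite{xie,cheng_olander}.

Let $U$ be a neighborhood of $p \in \Theta$ with no other point over $\Delta_2$, and let $\Gamma \subset \PP^1 \times U$ be the zero locus of $q'$. It is smooth by \eqref{smooth}, and its fiber over $p$ is $\PP^1$. Adding $\OO_\Gamma(-1)$ to a maximal isotropic subspace for $q''$ gives an isotropic subbundle $W \subset V \otimes \OO_\Gamma$ of rank $n$. Let $\EE$ be either the even or the odd part of $\Cl(q)/\Cl(q) W$. This Clifford module is the tensor product of the spin module of $q''$ with $\Cl(q')/\Cl(q') \OO(-1) \cong \OO \oplus \OO(1)$, so
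\[ \EE \cong (\OO_\Gamma \oplus \OO_\Gamma(1))^{2^{n-2}}. \]

Generically $\EE$ is a half-spin representation, so the center of $\BB$ acts on it by scalars. This gives a birational map $\Gamma \to \MM|_U$, which is an isomorphism over $U \setminus p$. The two choices of $\EE$ give maps that differ by the covering involution.

Over $U \setminus p$, the map $\BB \to f_* \sEnd(\EE)$ is a homomorphism of Azumaya algebras of the same rank on $\MM$, hence an isomorphism. The source is locally free and the target is torsion-free, so it is an isomorphism over $U$. For $k \ge -1$ we have $R^1 f_* \OO_\Gamma(k) = 0$, since it is a quotient of the corresponding sheaf for $\PP^1 \times U$. This proves (M1), and (M2) holds because $\OO$ and $\OO(1)$ generate the derived category of $\PP^1$.

Gluing $(\Gamma, \sEnd(\EE))$ to the pair $(Y,\AA)$ of \S\ref{roots} at each $p \in \Theta$ gives a model, with two choices at each point.

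\section{The Fibers of a Model}

Now let $(Y,\alpha,f,\TT)$ be any model. Note that $\TT$ need not be a sheaf. For $p \in L$ let $F_p$ be the reduced fiber and $Y_p$ the derived fiber, whose structure sheaf is the Koszul algebra on the pullbacks of $d$ coordinates at $p$.

The restriction of $\TT$ to $Y_p$ is a compact generator with derived endomorphism algebra $\BB_p$. The resulting equivalence is compatible with $\Phi$ under pushforward, so it restricts to an equivalence of bounded coherent categories
\[ \Phi_p: D(Y_p,\alpha) \to D(\BB_p) \]
which matches the perfect complexes on the two sides. In particular $F_p$ is not empty.

For a point $y: \Spec \CC \to Y_p$ with stabilizer $G$, let $\kappa_y = y_* \CC$, regarded as a twisted sheaf, and let $k(y) = \dim \ker \dd f_y$. Both cohomology groups of the tangent complex of $Y_p$ at $y$ have dimension $k(y)$, so Tate's resolution of the residue field gives
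\begin{equation}\label{tate}
\sum_i \dim \Ext^i_{Y_p}(\kappa_y,\kappa_y)\, t^i = |G|\, \frac{(1+t)^{k(y)}}{(1-t^2)^{k(y)}} = \frac{|G|}{(1-t)^{k(y)}}.
\end{equation}

Suppose that $p \notin \Delta$. Over a semisimple algebra, a complex with no negative self-extensions has no positive ones, so $k(y) = 0$ and $f$ is \'etale along $F_p$. The stabilizers there act trivially on a chart, so they are trivial. Thus $F_p$ is one point if $N$ is odd and two if $N$ is even, and $\Phi_p(\kappa_y) = (y^* \TT)^*$ is a shift of a simple module. In particular $\rank \TT \ne 0$.

If instead $p \in \Delta$, then by \S\ref{supports} the category $D(Y_p,\alpha)$ is not a direct sum and contains non-perfect objects. So $F_p$ is connected and contains a critical point of $f$.

\subsection{Finite Fibers}

\begin{lemma}\label{finite}
If $F_p$ is finite then $p \notin \Theta$.
\end{lemma}
\begin{proof}
We may assume that $p \in \Delta$, so $F_p$ is a single point. An analytic chart there gives a finite map $\varphi: T \to U$ from a connected manifold to a small ball around $p$, with one point over $p$. Since $f$ is proper, the chart covers all nearby fibers, so the set of critical values of $\varphi$ is exactly $\Delta \cap U$.

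L\^e and Saito \cite{le_saito} proved that if a reduced hypersurface germ has normal crossings outside a set of codimension at least 3 in the ambient space, then the local fundamental group of its complement is abelian. By Lemma \ref{corank_two} this applies to $\Delta$. So $\varphi$ is Galois over $U \setminus \Delta$ with abelian group $A$. The action extends to $T$ by normality, and $U = T/A$. Linearize and diagonalize it at the fixed point. Since the quotient is smooth, $A$ is generated by reflections, by the Chevalley--Shephard--Todd theorem. Hence $\varphi(t) = (t_1^{r_1}, \dotsc, t_d^{r_d})$ in suitable coordinates, and $\Delta$ has normal crossings at $p$.
\end{proof}

\subsection{Positive-Dimensional Fibers}
Let $Z \subset L$ be the closed set where $\dim F_p > 0$. We have just seen that $\Theta \subset Z$.

\begin{lemma}\label{curve}
If $p \in Z$ then $N$ is even, $p$ has corank 2, and $F_p$ is an irreducible curve.
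\end{lemma}
\begin{proof}
If $\BB_p$ had only one simple module, then any two non-zero complexes would have a non-zero Ext between them, given by a map from the top cohomology of the first to the bottom cohomology of the second. But the $\kappa_y$ are mutually orthogonal. So $N-c$ is even, and we can define
\[ \Sigma_y = \Sigma(\Phi_p \kappa_y) \subset \PP K. \]
By Lemma \ref{growth} and \eqref{tate}, the $\Sigma_y$ are pairwise disjoint, and
\begin{equation}\label{dim_bound}
\dim \Sigma_y = k(y) - 1 \ge \dim_y F_p - 1.
\end{equation}
Since $F_p$ is connected it has no isolated points, so no $\Sigma_y$ is empty.

The $\Sigma_y$ cover $\PP K$. Indeed, given $v \ne 0$, the module $\Wedge(K/v)$ is not perfect, so neither is the corresponding complex $E$ on $Y_p$. A bounded coherent complex whose derived fiber at $y$ is bounded is perfect near $y$. So there is a point $y$ at which $\Ext^*(E,\kappa_y)$ is infinite-dimensional, and then $[v] \in \Sigma_y$ by Lemma \ref{growth}.

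The set $\Sigma = \{ (y,[v]) : [v] \in \Sigma_y \}$ is closed. To see this, let $u: U \to F_p$ be an affine \'etale chart on which $\alpha$ is trivial. Then $\Phi_p(u_* \OO_U)$ is a complex of $\OO_U \otimes \BB_p$-modules, perfect over $\OO_U$, with derived fibers $\Phi_p \kappa_y$. Truncating a free resolution, we represent it by a bounded complex whose terms are vector bundles on $U$. Now $\partial + v$ is an endomorphism of a vector bundle on $U \times K$, and the dimension of its homology is upper semicontinuous.

Let $\bar F$ be the coarse space of $F_p$, and give $\Sigma \subset \bar F \times \PP K$ its reduced structure. The projection $\Sigma \to \PP K$ is proper and bijective, hence an isomorphism by Zariski's main theorem. So we have a surjective morphism
\[ g: \PP K \to \bar F \]
whose fibers are the $\Sigma_y$. In particular $\bar F$ is irreducible. The preimage of a general divisor in $\bar F$ contains a hypersurface in $\PP K$, and a general fiber of $g$ misses this hypersurface, so that fiber is finite. Thus $\dim \bar F = c-1$, and \eqref{dim_bound} at a general point reads $0 \ge c-2$. Since $\dim \bar F > 0$, we get $c = 2$.
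\end{proof}

\subsection{Choosing a Family of Linear Spaces}
For $p \in Z$, choose a finite surjective map $\nu: C \to F_p$ from a smooth connected projective curve. By Tsen's theorem we can trivialize $\nu^* \alpha$, and so regard $\nu_* \OO_C$ as a twisted sheaf. For a twisted perfect complex $P$ and a point $y \in F_p$ we have
\begin{equation}\label{rr}
\chi(P,\kappa_y) = \rank P, \qquad \chi(P,\nu_* \OO_C) = \chi(\OO_C) \rank P - \deg \nu^* P.
\end{equation}

\begin{lemma}\label{section}
Each $p \in Z$ has a neighborhood over which $Y$ carries a line bundle of positive degree on $F_p$. The double cover of $Z$ given by the two families of $\PP^n$s has a section.
\end{lemma}
\begin{proof}
Near $p$, let $\varepsilon_\pm \in \BB$ be the two central idempotents of the even Clifford algebra of $q''$. At every nearby point of corank 2 they label the two simple modules, hence the two families. By (M1) they split $\TT$ as $\TT_+ \oplus \TT_-$. At a smooth quadric, each cuts out half of each simple module, so $\TT_+$ and $\TT_-$ have the same rank $r \ne 0$. Consider the untwisted line bundle
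\[ \lambda = \det(\TT_-^* \otimes \TT_+), \qquad \deg \nu^* \lambda = r\,(\deg \nu^* \TT_+ - \deg \nu^* \TT_-). \]

The Grothendieck group of $D(Y_p,\alpha)$ is $\ZZ^2$. The classes of $\kappa_y$ and $\nu_* \OO_C$ are linearly independent: the length at the generic point of $F_p$ vanishes only on the first, and $\chi(\TT,\kappa_y) \ne 0$. The functional $\chi(\TT_+,-) - \chi(\TT_-,-)$ is non-zero on the simple modules and vanishes on $\kappa_y$, so it does not vanish on $\nu_* \OO_C$. By \eqref{rr}, $\deg \nu^* \lambda \ne 0$.

Exchanging $\varepsilon_+$ and $\varepsilon_-$ inverts $\lambda$, so exactly one labeling makes the degree positive. This picks out one of the two families at $p$. The choice does not depend on the splitting of $q$, because $\Phi_p(\TT_\pm|_{Y_p})$ are the two isotypic parts of the projective module $\BB_p$. Finally, a power of $\lambda$ descends to the coarse space of $Y$. It is ample on the fiber over $p$, which is an irreducible curve, so it is ample on nearby fibers. Hence the choice is locally constant on $Z$.
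\end{proof}

\section{Proof of the Theorem}

\subsection{The List}
Each of (a)--(c) is sufficient by \S3. Conversely, suppose that $\DD \cong D(Y,\alpha)$ for a smooth stack $Y$. By Lemmas \ref{reduction} and \ref{linear} there is a model. If (a) and (b) fail, then $\Theta$ is non-empty by Lemma \ref{diagonal}. By Lemmas \ref{finite} and \ref{curve}, $N = 2n$ is even and $\Theta \cap \Delta_3 = \varnothing$. If $m = 4$ this is (c).

Suppose that $m \ge 5$. We adapt the argument of \cite[\S3.6]{addington} to special linear systems. Let $I$ be the variety of pairs consisting of a quadric in $\PP V$ and a $\PP^n$ on it. It is a projective bundle over a Grassmannian, and its image in $\PP \Sym^2 V^*$ is the locus of corank at least 2, which has codimension 3. Under a map from a complete irreducible variety to projective space, the preimage of \emph{every} linear space of codimension less than the dimension of the image is connected \cite[Thm.~2.1]{fl}. Since $d \ge 4$, the preimage of $L$ in $I$ is connected.

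But $\Theta$ is open and closed in $\Delta_2$ by Lemma \ref{corank_two}, and its preimage in $I$ is disconnected by Lemma \ref{section}. This is a contradiction.

\subsection{Uniqueness}
Let $m \ge 4$, and suppose that $Y$ is an orbifold with $D(Y,\alpha) \cong \DD$. By the appendices, $(Y,\alpha)$ is part of a model. At the generic point, (M1) identifies the function field of $Y$ with the center of $\BB$, and $\alpha$ with the class of $\BB$. A Brauer class on an orbifold is determined by its restriction to the generic point \cite[Prop.~2.5]{am}. An orbifold is determined by its coarse space and the orders of its stabilizers along divisors \cite{gs}. So it is enough to show that these last two data agree with those of \S3.

First we show that $Z$ is finite. In case (b) it is a complete subvariety of $\Delta_2 \setminus \Delta_3$, which is a disjoint union of affine varieties. In case (c), $X$ has odd dimension $N-5$, so its even cohomology has rank $N-4$. By \eqref{sod} the numerical Grothendieck group of $\DD$ then has rank at most 4. It is spanned rationally by the classes $\TT \otimes f^* \OO(i)$, $0 \le i \le 3$, because their Gram matrix $\chi(\BB(j-i))$ is given by a polynomial of degree exactly 3 and so is non-degenerate. For $p \in Z$, the class
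\[ (\rank \TT)\, [\nu_* \OO_C] - \chi(\TT,\nu_* \OO_C)\, [\kappa_y] \]
is orthogonal to these four, hence to $\TT \otimes \mu$ for every line bundle $\mu$ on $Y$. By \eqref{rr}, every $\mu$ has degree 0 on $F_p$. If $Z$ contained a curve, its preimage would be a divisor of negative degree on a general $F_p$, since in the preimage of a general plane $F_p$ is a contracted curve on a surface. So $Z$ is finite.

Thus no divisor of $Y$ is contracted, and a divisor with non-trivial stabilizer must dominate a component of $\Delta$. Over a general $p$ in that component, $F_p$ is one point with cyclic stabilizer $G$. Since $H^2(G,\CC^*) = 0$, the Grothendieck group of $D(Y_p,\alpha)$ has rank $|G|$. By \S\ref{supports}, $|G| = 2$ if $N$ is odd and $|G| = 1$ if $N$ is even, as in \S\ref{roots}.

The coarse space $\bar Y$ maps birationally to $L$ or $\MM$ according to the parity of $N$, and this map is an isomorphism away from $Z$. Let $p \in Z$, and work over the henselization at $p$. By Lemma \ref{section}, $\bar Y \to \MM$ is projective there. It is also small, so
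\[ \bar Y = \Proj \bigoplus_{k \ge 0} \OO_\MM(kH) \]
for an element $H$ of infinite order in the local class group of $\MM$. Away from $\Theta$ the singularities of $\MM$ are quotient singularities, whose class groups are finite, so $p \in \Theta$. The class group is then the Picard group of the small resolution $\Gamma$. This is generated by $\OO(1)$, because the fiber is $\PP^1$ and $R^1 f_* \OO_\Gamma = 0$. The covering involution acts on it by $-1$, since a divisor plus its conjugate is pulled back from $L$. So $\bar Y$ is $\Gamma$ with one of the two maps to $\MM$ described in \S\ref{four}.

\subsection{Subcategories}
Let $N = 2n$. If $Y$ is a smooth proper Deligne--Mumford stack then $\alpha$ is torsion \cite[Prop.~2.5]{am}, so $D(Y,\alpha)$ is a direct factor of the derived category of a $\mu_r$-gerbe over $Y$. It is therefore saturated \cite{bls}, and its image under a fully faithful functor to $\DD$ is admissible. So for the last statement of the theorem it is enough to show that every semi-orthogonal decomposition $\DD = \langle \DD_1, \DD_2 \rangle$ is trivial. We use the argument of Kawatani and Okawa \cite{ko}.

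By \eqref{serre}, $\mathsf S = - \otimes \OO(n-m)[d]$. Decompose an object $E$ as
\[ E_2 \to E \to E_1 \xrightarrow{\delta} E_2[1]. \]
For any $s \in H^0(\OO_L(n-m))$, the product $s\delta$ lies in
\[ \Hom(E_1, E_2(n-m)[1]) = \Hom(E_2,E_1[d-1])^* = 0. \]
So the triangle splits locally on $L$. In particular a simple module $S$ at a point $p \notin \Delta$ lies in one of the two components. Since $\mathsf S S = S[d]$, it is orthogonal on both sides to the other component.

Now take $E = \BB(k)$. Then $E_1$ and $E_2$ are locally summands of $\BB$. Since $\MM$ is irreducible, each is either zero or supported on all of $\MM$, and in the second case it maps onto $S$. So every $\BB(k)$ lies in the same component as $S$, and that component is all of $\DD$. \qed

\appendix

\section{Appendix: Reduction to Orbifolds}

\begin{lemma}\label{reduction}
Let $Y$ be a smooth stack with $D(Y,\alpha) \cong \DD$. Then $Y$ is a proper Deligne--Mumford stack, and $D(Y,\alpha) \cong D(Y',\alpha')$ for a connected proper orbifold $Y'$. If $Y$ is an orbifold we can take $(Y',\alpha') = (Y,\alpha)$.
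\end{lemma}
\begin{proof}
The bounded derived category of an abelian category has a unique dg enhancement \cite{cns}. That of $\DD$ is smooth by \eqref{sod}, so the standard enhancement of $D(Y,\alpha)$ is smooth. The quasi-coherent derived category of a smooth stack is compactly generated, and its compact objects are the bounded coherent complexes \cite{dg}. Its continuous endofunctors are therefore given by kernels on the product \cite{bfn}. We apply this to the $\Gm$-gerbe of $\alpha$ and take weight 1. Smoothness then says that the kernel of the identity is coherent. Locally on $Y \times Y$, this kernel is the pushforward of a line bundle along the diagonal. The diagonal is affine, so it must be finite, and $Y$ is separated and Deligne--Mumford.

If $Y$ were not proper, its coarse space would contain a closed affine curve. A twisted sheaf with that support would have infinite-dimensional endomorphism algebra, which is impossible in $\DD$.

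The rest is the usual duality for gerbes (compare \cite{tt}). The stack $Y$ is a gerbe over an orbifold $Y_0$ \cite[Prop.~4.6]{bn}. Locally it is $U \times BH$ for a finite group $H$, and $\alpha$ comes from $H^2(H,\CC^*)$. So twisted sheaves are locally modules over $\OO_U$ tensored with a twisted group algebra, which is semisimple. Its simple factors are the sheets of a finite \'etale cover $Y' \to Y_0$. Over $Y'$, twisted sheaves on $Y$ are locally modules over a matrix algebra, so they are the sheaves twisted by some Brauer class $\alpha'$. Finally, $Y'$ is connected because $\DD$ is not a direct sum.
\end{proof}

\section{Appendix: Construction of the Map to $L$}

We recover $f$ from the Serre functor, following the method of Bondal and Orlov \cite{bo_reconstruction} and Kawamata \cite{kawamata}.

\begin{lemma}\label{linear}
Suppose that $\ell = N-2m > 0$. Let $Y$ be a connected proper orbifold and $\Psi: \DD \to D(Y,\alpha)$ an equivalence. Then there is a map $f: Y \to L$ which, with $\TT = \Psi(\BB)$, makes $(Y,\alpha)$ a model.
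\end{lemma}
\begin{proof}
Let $\kappa$ be a simple twisted sheaf at a point $y \in Y$, and let $E = \Psi^{-1} \kappa$. For some $r > 0$ we have $\kappa \otimes \omega_Y^{2r} \cong \kappa$. Equivalences commute with Serre functors, so \eqref{serre} gives $E(r\ell)[2rd] \cong E[2r \dim Y]$. Hence $\dim Y = d$ and $E$ has finite support. Since $\End E = \CC$, the support is a single point $p$. We also get an isomorphism of exact functors $\Psi(- \otimes \OO(\ell)) \cong \Psi(-) \otimes \omega_Y^2$. So each $s \in H^0(\OO_L(\ell))$ gives a natural transformation $\eta_s: \mathrm{id} \to - \otimes \omega_Y^2$, compatible with shifts.

We claim that on sheaves, $\eta_s$ is multiplication by a section $\tilde s$ of $\omega_Y^2$. On the skyscraper sheaf at a point with trivial stabilizer it is a scalar. By naturality it acts by the same scalar on the fiber there of any sheaf. A non-zero torsion-free sheaf is locally free in codimension 1, so the normalized trace of $\eta_s$ on it extends to a section $\tilde s$, and $\eta_s = \tilde s$ on all torsion-free sheaves. It remains to see that every coherent sheaf $P$ is a quotient of a torsion-free one. Take an affine \'etale cover $u: U \to Y$ trivializing $\alpha$. Then $P \subset u_* u^* P$, which is a quotient of some $u_* \OO_U^k$, and a large coherent subsheaf of the preimage of $P$ will do.

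Now $\tilde s(y) = 0$ if and only if $s: E \to E(\ell)$ is zero. Since $\End E = \CC$, this happens if and only if $s(p) = 0$. So the sections $\tilde s$ have no common zero, and they map $Y$ into the $\ell^{\text{th}}$ Veronese image of $L$. This defines $f$, with $f^* \OO(\ell) \cong \omega_Y^2$ and $f^* s = \tilde s$.

Let $\mathcal C = Rf_* R\sEnd(\TT)$. Then $\Psi$ gives $H^i(\BB(k\ell)) \cong H^i(\mathcal C(k\ell))$ for all $i$ and $k$. Taking $k \gg 0$ shows that $\mathcal C$ is a sheaf. Taking $i = 0$ gives an isomorphism of graded rings
\[ \bigoplus_{k \ge 0} H^0(\BB(k\ell)) \cong \bigoplus_{k \ge 0} H^0(\mathcal C(k\ell)), \]
which takes $s$ to $\eta_s(\TT)$. The difference $\eta_s(\TT) - \tilde s$ is central. It vanishes on the cohomology sheaves of $\TT$, so it is nilpotent. But $\BB$ is locally free and generically semisimple, so the left-hand ring has no non-zero central nilpotents. Thus the isomorphism is linear over the Veronese ring, and sheafifying it gives (M1). The $\BB(k\ell)$ generate $\DD$, so the $\TT \otimes f^* \OO(k\ell)$ generate $D(Y,\alpha)$, and hence the quasi-coherent derived category. This is (M2).
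\end{proof}

Finally, suppose that $Y$ is a compact complex manifold, $\alpha$ is the class of an Azumaya algebra, and $D(Y,\alpha) \cong \DD$. Evaluating $\eta_s$ on a twisted vector bundle and on skyscraper sheaves, we get a holomorphic map $f: Y \to L$ as above. It is surjective, because the skyscraper sheaves form a spanning class. Over $p \notin \Delta$ it has at most two points, because there are at most two mutually orthogonal non-zero objects supported at $p$. Since $Y$ is connected it is Moishezon, hence an algebraic space \cite{artin}, and by GAGA the theorem applies to it.

\end{document}
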